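\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\begin{document}

\title[Convex jumps and Engel-like conditions]{A short proof of Shumyatsky's theorem on orderable groups with Engel-like conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an element $x$ of a group $G$, write $E_n(x)$ for the subgroup generated by the Engel commutators $[y,{}_n\,x]$ with $y\in G$. Shumyatsky showed that if $G$ is orderable and all the subgroups $E_n(x)$ are polycyclic of Hirsch length at most $h$, then $G$ is an extension of a finitely generated nilpotent group $N$ of $(h,n)$-bounded Hirsch length by a nilpotent group of $(h,n)$-bounded class. We give a short proof based on counting the ranks of convex jumps. A supplementary argument shows that $N$ can be chosen with Hirsch length at most $h$, which is best possible for $h\geq2$.
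\end{abstract}
\maketitle

\section{Introduction}

A group $G$ is $n$-Engel if it satisfies the law $[y,{}_n\,x]=1$. Here $[y,x]=y^{-1}y^x$, longer commutators are left-normed, and $[y,{}_n\,x]$ stands for $[y,x,\dots,x]$ with $n$ entries equal to $x$. In an arbitrary group, the failure of this law at an element $x$ is measured by the subgroup
$$E_n(x)=\langle\,[y,{}_n\,x]\mid y\in G\,\rangle .$$
Groups in which the Engel commutators are few in one sense or another have been studied, for example, by Khukhro and Shumyatsky \cite{KS}. Our concern is with orderable groups, that is, groups carrying a total order invariant under multiplication on both sides. For these, the $n$-Engel law implies nilpotency by a theorem of Kim and Rhemtulla \cite{KR}. Shumyatsky \cite{Sh} extended their theorem as follows. We write $h(K)$ for the Hirsch length of a polycyclic group $K$.

\begin{theorem}[Shumyatsky]\label{main}
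Given $h,n\geq1$, there exist $h^*$ and $c^*$, depending only on $h$ and $n$, with the following property. If $G$ is orderable and each subgroup $E_n(x)$, $x\in G$, is polycyclic of Hirsch length at most $h$, then some finitely generated nilpotent normal subgroup $N$ of $G$ satisfies $h(N)\leq h^*$ and has nilpotent quotient $G/N$ of class at most $c^*$.
\end{theorem}

The purpose of this note is to give a short proof of Theorem \ref{main}, with explicit bounds in terms of Zelmanov's bound for the class of a torsion-free nilpotent Engel group. Once the proof is complete, we show separately that one can take $h^*=h$ (Proposition \ref{sharp}).

Both our proof and the original one look for a nilpotent subgroup $F\geq G'$ of bounded class such that $G/F$ has boundedly many generators. In \cite{Sh} this takes most of the work. One first shows that the terms of the derived series of a finitely generated subgroup are finitely generated, and applies a theorem on soluble ordered groups of finite rank. One then analyses the centralizer of an extremal polycyclic normal subgroup. Finally one applies a quantitative form of Malcev's theorem on soluble groups of automorphisms of polycyclic groups, whose proof, due to Segal, occupies a section of that paper.

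None of these steps is needed here. We define $F$ to be the centralizer of all convex jumps of $G$. A polycyclic group of Hirsch length at most $h$ meets the jumps in subgroups of total rank at most $h$, and both properties of $F$ follow quickly from this one inequality (Lemmas \ref{nilp} and \ref{rank}). Apart from elementary facts, we quote only the theorems of H\"older, Fitting, Dirichlet and Zelmanov. The theorem of Kim and Rhemtulla is not assumed; Lemma \ref{nilp} reproves it.

Several ingredients come from earlier work. Lemma \ref{engel} is a version of \cite[Lemma 2.2]{Sh} and Lemma \ref{normal} is a case of \cite[Lemma 4.2]{Sh} (see also \cite[Lemma 3.3]{STT}); we give short direct proofs of both. The final construction of $N$ from $F$ is Shumyatsky's. The choice of an extremal element and the use of Dirichlet's theorem also appear in \cite{Sh}, in other settings. The action of an ordered group on its jumps by real multipliers is classical, and groups for which this action is trivial are studied in \cite{BGR}.

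\section{Preliminaries}

As usual, $\gamma_i(G)$ and $Z_i(G)$ are the terms of the lower and upper central series of $G$. We use two known theorems on nilpotent groups.
\medskip

\noindent{\sc Fitting's theorem} \cite[5.2.8]{Rob}. {\em The product of two normal nilpotent subgroups of classes at most $c$ and $k$ is nilpotent of class at most $c+k$.}
\medskip

\noindent{\sc Zelmanov's theorem} \cite{Ze}. {\em For each $m\geq1$ there is an integer $c(m)\geq1$ such that every torsion-free nilpotent $m$-Engel group has class at most $c(m)$.}
\medskip

The second theorem is also used in \cite{Sh}, and it is implicit in Theorem \ref{main}, because torsion-free nilpotent groups are orderable. The first will be applied along a subnormal series, a standard device in the theory of subnormal subgroups.

\begin{lemma}\label{engel}
Let $F$ be a nilpotent subgroup of class at most $c$ in a group $G$, with $G'\leq F$. Put $f=c^2n+1$. Then $\gamma_{f+1}(F\langle a\rangle)\leq E_n(a)$ for every $a\in G$.
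\end{lemma}

\begin{proof}
The subgroup $E=E_n(a)$ lies in $F$ and is normalized by $a$. Put $U_j=EZ_j(F)$, so that $U_0=E$ and $U_c=F$. Since $Z_j(F)$ is central in $F$ modulo $Z_{j-1}(F)$, the subgroup $U_{j-1}$ is normal in $U_j$ with abelian quotient. The map $u\mapsto[u,a]$ induces an endomorphism of this quotient, whose $n$th power is zero because $[u,{}_n\,a]\in E$. Refining each factor by the images of the powers of this endomorphism, we get a series of subgroups normalized by $a$,
$$E=K_0\trianglelefteq K_1\trianglelefteq\dots\trianglelefteq K_{cn}=F,\qquad [K_i,a]\leq K_{i-1}.$$

Put $W_i=K_i\langle a\rangle$. Then $K_{i-1}$ is normal in $W_i$ and $a$ is central modulo $K_{i-1}$, so $W_{i-1}$ is normal in $W_i$. Thus $W_i$ is the product of its normal subgroups $K_i$ and $W_{i-1}$, the first of which has class at most $c$. Fitting's theorem, applied in $W_i/\gamma_{k+1}(W_{i-1})$, gives
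$$\gamma_{k+c+1}(W_i)\leq\gamma_{k+1}(W_{i-1})\qquad\text{for all }k\geq1.$$
Using this $cn$ times, we obtain $\gamma_{c^2n+2}(F\langle a\rangle)\leq\gamma_2(W_0)\leq E$.
\end{proof}

\section{On automorphisms of subgroups of the real line}

The only fact about automorphism groups that we need is the following classical one. Its first part is known as Hion's lemma.

\begin{lemma}\label{real}
Let $A$ be a nonzero additive subgroup of $\mathbb R$ and $\Gamma$ a group of order-preserving automorphisms of $A$. Then each element of $\Gamma$ is multiplication by a positive real number. If $A\cong\mathbb Z^r$, then $\Gamma$ is free abelian of rank less than $r$.
\end{lemma}

\begin{proof}
Fix a positive $u\in A$, and let $\phi\in\Gamma$ and $v\in A$. For integers $p$ and $q>0$ we have $pu<qv$ if and only if $p\phi(u)<q\phi(v)$. Hence $v/u=\phi(v)/\phi(u)$, and $\phi$ is multiplication by $\phi(u)/u$.

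So $\Gamma$ is a torsion-free group of units of the ring $R=\{t\in\mathbb R\mid tA\subseteq A\}$. The map $t\mapsto tu$ embeds the additive group of $R$ in $A$. If $A\cong\mathbb Z^r$, it follows that $R$ consists of algebraic integers of a number field of degree at most $r$. By Dirichlet's unit theorem \cite[Theorem I.7.4]{Neu}, the unit group of the ring of integers of such a field is finitely generated of rank less than $r$.
\end{proof}

\section{The main theorem}

Throughout this section $G$ satisfies the hypotheses of Theorem \ref{main}, and an invariant order on $G$ is fixed. We recall some basic facts from \cite[Chapter 1]{BMR}. A subgroup is \emph{convex} if it contains every element lying between two of its elements. The convex subgroups form a chain and are permuted by conjugation. The quotient by a normal convex subgroup is ordered, hence torsion-free. A \emph{jump} is a pair $C<D$ of convex subgroups with no convex subgroup strictly between them. The jumps are linearly ordered by their position in the chain. Each $g\neq1$ lies in $D\setminus C$ for exactly one jump, which we call the jump of $g$. By H\"older's theorem \cite[Theorem 1.3.4 and Lemma 1.3.6]{BMR}, for every jump $C$ is normal in $D$ and $D/C$ is order-isomorphic to an additive subgroup of $\mathbb R$. We refer to the factor $J=D/C$ itself as the jump.

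\begin{lemma}\label{normal}
Every convex subgroup of $G$ is normal.
\end{lemma}

\begin{proof}
Otherwise $C<C^x$ for some convex subgroup $C$ and some $x\in G$, and the subgroups $C_i=C^{x^i}$ increase strictly. If $g\in C_i\setminus C_{i-1}$, then $[g,x]=g^{-1}g^x\in C_{i+1}\setminus C_i$. Starting with $g\in C_1\setminus C_0$, we get $[g,{}_i\,x]\in C_{i+1}\setminus C_i$ for all $i$. These commutators lie in $E_n(x)$ when $i\geq n$. So the chain $E_n(x)\cap C_i$ never stabilizes, which is impossible in a polycyclic group.
\end{proof}

Thus $G$ acts by conjugation on each jump $J$, preserving its order. By Lemma \ref{real}, an element $x$ acts as multiplication by a number $\lambda_J(x)>0$, and $\lambda_J$ is a homomorphism from $G$ to the multiplicative group of positive reals. The map $g\mapsto[g,x]$ induces multiplication by $\lambda_J(x)-1$ on $J$. We say that $x$ \emph{moves} $J$ if $\lambda_J(x)\neq1$, and we set
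$$F=\bigcap_J\ker\lambda_J .$$
Clearly $G'\leq F$.

For a subgroup $K\leq G$ and a jump $J=D/C$, let $K_J$ be the image of $K\cap D$ in $J$. Any finitely many of the groups $K_J\cong(K\cap D)/(K\cap C)$ occur among the factors of a single normal series of $K$. Hence, if $K$ is polycyclic, each $K_J$ is free abelian of finite rank and
\begin{equation}\label{count}
\sum_J h(K_J)\leq h(K).
\end{equation}
In particular, the nontrivial elements of $K$ have at most $h(K)$ different jumps.

\begin{lemma}\label{nilp}
The subgroup $F$ is nilpotent of class at most $c=c(n+h)$.
\end{lemma}

\begin{proof}
Let $x\in F$. For $g\neq1$, the commutator $[g,x]$ is either trivial or has a lower jump than $g$. So if $[y,{}_{n+h}\,x]\neq1$, then the $h+1$ elements $[y,{}_n\,x],\dots,[y,{}_{n+h}\,x]$ of $E_n(x)$ have different jumps, contrary to \eqref{count}. Therefore $F$ is $(n+h)$-Engel.

Suppose that $\gamma_{c+1}(F)\neq1$. Then $\gamma_{c+1}(H)\neq1$ for a subgroup $H$ generated by a finite set $X\subseteq F$. Recall that $\gamma_{c+1}(H)$ is the normal closure in $H$ of the finitely many commutators $[x_1,\dots,x_{c+1}]$ with $x_i\in X$. Among the nontrivial ones choose $w$ with the highest jump, say $D/C$. Then $\gamma_{c+1}(H)\leq D$, whence $\gamma_{c+2}(H)\leq[D,F]\leq C$. Thus $HC/C$ is nilpotent, torsion-free and $(n+h)$-Engel. By Zelmanov's theorem its class is at most $c$. This gives $w\in C$, a contradiction.
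\end{proof}

\begin{lemma}\label{rank}
There is an element $x\in G$ that moves every jump on which $G$ acts nontrivially. The group $G/F$ can be generated by $h$ elements.
\end{lemma}

\begin{proof}
If an element $x$ moves $J$, then $E_n(x)_J$ contains $(\lambda_J(x)-1)^nJ$, which is isomorphic to $J$. By \eqref{count}, the jumps moved by $x$ are therefore free abelian, and the sum of their ranks is at most $h$. In particular there are at most $h$ of them.

Choose $x$ moving as many jumps as possible, say $J_1,\dots,J_s$, and suppose that some $y\in G$ moves a further jump $J$. Every element $x^ty$ moves $J$. For each $i$, the equation $\lambda_{J_i}(x)^t\lambda_{J_i}(y)=1$ has at most one integer solution $t$. So some $x^ty$ moves all of $J,J_1,\dots,J_s$, contrary to the choice of $x$. This proves the first claim.

It follows that $G/F$ embeds in $\lambda_{J_1}(G)\times\dots\times\lambda_{J_s}(G)$. By Lemma \ref{real}, this product is free abelian of rank at most $h(J_1)+\dots+h(J_s)\leq h$.
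\end{proof}

We can now prove Theorem \ref{main} in the following explicit form.
\medskip

\noindent{\sc Theorem.} {\em Put $c=c(n+h)$ and $f=c^2n+1$. Then $G$ has a finitely generated nilpotent normal subgroup $N$ such that $h(N)\leq h^2$ and $G/N$ is nilpotent of class at most $hf$.}
\medskip

\begin{proof}
By Lemma \ref{rank} we can write $G=\langle F,a_1,\dots,a_h\rangle$. The subgroups $G_i=F\langle a_i\rangle$ contain $G'$, so they are normal in $G$, and so are the subgroups $N_i=\gamma_{f+1}(G_i)$. Lemmas \ref{nilp} and \ref{engel} give $N_i\leq E_n(a_i)$. Hence $N=N_1\cdots N_h$ is a polycyclic normal subgroup with $h(N)\leq h^2$. It is nilpotent because it lies in $F$. Finally, $G/N$ is the product of the $h$ normal subgroups $G_iN/N$, each of class at most $f$. By Fitting's theorem it is nilpotent of class at most $hf$.
\end{proof}

This completes the proof of Theorem \ref{main}. We finish by showing that, at the cost of increasing the class by $h^2$, the bound $h^2$ on the Hirsch length can be lowered to $h$.

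\begin{proposition}\label{sharp}
The subgroup $\gamma_{hf+h^2+1}(G)$ is finitely generated and nilpotent, of Hirsch length at most $h$.
\end{proposition}

\begin{proof}
Take $N$ as above and $x$ as in Lemma \ref{rank}. The subgroup $M=\gamma_{f+1}(F\langle x\rangle)$ is normal in $G$ and lies in $E_n(x)$, so $h(M)\leq h$. By \eqref{count}, the intersections of $N$ with the convex subgroups form a series $1=L_0<\dots<L_t=N$ with $t\leq h^2$. Each factor $L_i/L_{i-1}$ embeds, as a $G$-module, in a jump $J_i$. Let $T_i/L_iM$ be the torsion subgroup of the nilpotent group $F/L_iM$. The $T_i$ form an ascending chain of normal subgroups of $G$. We claim that $[T_i,G]\leq T_{i-1}$.

If $x$ moves $J_i$, then $g\mapsto[g,{}_f\,x]$ induces an injective endomorphism of the finitely generated abelian group $L_i/L_{i-1}$, and its image has finite index. Since $[g,{}_f\,x]\in M$ for $g\in L_i$, the group $L_iM/L_{i-1}M$ is finite, and $T_i=T_{i-1}$.

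If $x$ does not move $J_i$, then $[L_i,G]\leq L_{i-1}$. So every element of $T_i/T_{i-1}$ has a positive power centralized by $G$. Roots are unique in the torsion-free nilpotent group $F/T_{i-1}$, so $G$ centralizes $T_i/T_{i-1}$. The claim follows.

As $\gamma_{hf+1}(G)\leq N\leq T_t$, we get $\gamma_{hf+h^2+1}(G)\leq N\cap T_0$. The group $N\cap T_0$ is finitely generated nilpotent and is periodic modulo $M$. Its Hirsch length is therefore at most $h(M)\leq h$.
\end{proof}

For $h\geq2$ the value $h^*=h$ cannot be improved. Indeed, $\varepsilon=\sqrt[h]{2}-1$ is a positive unit of the ring $A=\mathbb Z[\sqrt[h]{2}]$, and $\varepsilon\neq1$. The semidirect product $P=A\rtimes\langle\varepsilon\rangle$ can be ordered lexicographically, and all its subgroups $E_n(x)$ lie in $A\cong\mathbb Z^h$. On the other hand, $\gamma_{j+1}(P)=(\varepsilon-1)^jA$ has Hirsch length $h$ for every $j\geq1$.

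\end{document}
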